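\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Bispectrality and locus conditions\\ for Calogero--Moser--Sutherland systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the generalized Calogero--Moser--Sutherland operator of an irreducible configuration of vectors with arbitrary complex multiplicities. We prove that bispectrality, complete integrability and the locus conditions are equivalent, and we describe all dual difference operators. For integer multiplicities we construct the Baker--Akhiezer function of every locus configuration.
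\end{abstract}

\section{Introduction}

The bispectral problem of Duistermaat and Gr\"unbaum \cite{DG} asks for the Schr\"odinger operators whose eigenfunctions solve a second eigenvalue problem in the spectral parameter. In several variables a natural class of candidates is formed by the generalized Calogero--Moser--Sutherland operators
\begin{equation}\label{cms}
L=\Delta-\sum_{\al}\frac{m_\al(m_\al+2m_{2\al}+1)(\al,\al)}{\sinh^2(\al,x)},
\end{equation}
and the second problem is then a difference equation.

This duality goes back to Ruijsenaars \cite{R}. Chalykh \cite{Ch00} proved it for root systems (see also \cite{vDE}) and for the deformation $A_{n,1}(m)$, using the Baker--Akhiezer functions of \cite{CV}. Feigin \cite{F} proved it for the configurations $C_n(l,m)$ and $A_{n,2}(m)$ with integer multiplicities. The last case required weaker axioms for the Baker--Akhiezer function, and he showed that these axioms still force the locus conditions of \cite{CFV}. Later Feigin and Vrabec \cite{FV} treated $AG_2$ with integer multiplicities, and McWhinnie, Rooke and Vrabec \cite{MRV} treated $BC(l,1)$, reaching non-integer multiplicities by analytic continuation. For $BC(n,m)$ Sergeev and Veselov \cite{SV09} obtained a polynomial form of the duality, a Pieri formula. Each of these results on deformed systems rests on an explicit difference operator found for the configuration at hand.

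More is known in general about the differential side. For integer multiplicities the locus conditions imply algebraic integrability and the existence of an eigenfunction $P(k,x)e^{(k,x)}$ with $P$ polynomial in $k$, by a theorem of Chalykh \cite{Ch08}. Berest and Chalykh \cite{BC} extended the locus conditions to a mixture of integer and non-integer multiplicities, and proved that they imply complete integrability of the rational limit of \eqref{cms}. In the opposite direction, Taniguchi \cite{T} showed that for generic multiplicities commuting operators force reflection symmetry.

In this paper we settle both questions for the operators \eqref{cms} with arbitrary complex multiplicities, collinear vectors being allowed in pairs $\al,2\al$. Our main result, Theorem~\ref{main}, says that for an irreducible configuration
\begin{gather*}
\text{locus conditions}\iff\text{existence of one non-trivial dual difference operator}\\
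\iff\text{complete integrability}.
\end{gather*}
The dual operators then form a commutative ring isomorphic to the ring of trigonometric quasi-invariants, and their extreme coefficients are explicit products (Theorem~\ref{dual}). For integer multiplicities the locus conditions are sufficient for the existence of the Baker--Akhiezer function in the sense of \cite{F}, and the iteration formula of \cite{Ch00,F} always holds (Theorem~\ref{BA}). As a special case, the trigonometric systems related to the exceptional Lie superalgebras are bispectral and completely integrable. Their integrability was conjectured in \cite{SV04}, and to our knowledge it had been proved for general parameters only in the rational limit \cite{BC}. We do not classify the solutions of the locus conditions.

The method is to compare the Harish-Chandra series of $L$ in adjacent chambers. It is a formal version of the rank one reduction used for root systems by Heckman and Opdam \cite{HO,O}, and it needs no Weyl group. The residue argument in Lemma~\ref{rankone} is of the kind used in \cite{CE}. The commutator argument in Theorem~\ref{BA} is due to Berest \cite{B}, and the obstruction to integrability in Section~\ref{secnec} is modelled on Poincar\'e's method of resonances.

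Section~\ref{secdef} introduces the configurations and the series. Section~\ref{secone} deals with rank one. In Section~\ref{secdual} we construct the dual operators, and in Section~\ref{secBA} the commuting differential operators and the Baker--Akhiezer function. Section~\ref{secex} contains examples, among them the two operators of \cite{F}. In Section~\ref{secnec} we prove that the locus conditions are necessary.

\section{Configurations and Harish-Chandra series}\label{secdef}

Let $V$ be the real span of some basis of $\C^n$. Let $A\subset V$ be a finite non-empty set of pairwise non-collinear vectors which are non-isotropic for the standard bilinear form on $\C^n$. A \emph{configuration} $\cA$ is such a set together with complex numbers $a_\al,b_\al,\theta_\al$. We put $t_\al=(\al,x)+\theta_\al$ and
\begin{equation}\label{L}
L=\Delta-u,\qquad u=\sum_{\al\in A}u_\al,\qquad
u_\al=(\al,\al)\Bigl(\frac{a_\al(a_\al+1)}{\sinh^2t_\al}-\frac{b_\al(b_\al+1)}{\cosh^2t_\al}\Bigr),
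\end{equation}
and we assume that $u_\al\ne0$. The operator \eqref{cms} corresponds to $a_\al=m_\al+m_{2\al}$, $b_\al=m_{2\al}$, $\theta_\al=0$. The vector $-\al$ is given the parameters $a_\al,b_\al,-\theta_\al$.

The function $u_\al$ is unchanged by $a\mapsto-1-a$, by $b\mapsto-1-b$ and by $(a,b,\theta)\mapsto(b,a,\theta+\pi i/2)$. So we may and will assume that each vector has one of three types:
\[
\text{(I)}\ \ a,b\in\Z,\ a\ge b\ge0;\qquad
\text{(II)}\ \ a\notin\Z,\ b\in\Z_{\ge0};\qquad
\text{(III)}\ \ a,b\notin\Z .
\]
We assign to the hyperplane $t_\al=\pi ij/2$, $j\in\Z$, the \emph{multiplicity} $a_\al$ if $j$ is even and $b_\al$ if $j$ is odd. An \emph{exponential polynomial} is a finite linear combination of the functions $e^{(\lambda,x)}$, $\lambda\in\C^n$, with constant coefficients.

\begin{definition}
A function $g$ is \emph{quasi-invariant at $\al$} if on each hyperplane $t_\al=\pi ij/2$, of multiplicity $m$ say,
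\[
\p_\al^{2s-1}g=0\qquad\text{for }1\le s\le m\text{ if }m\in\Z,\qquad\text{for all }s\ge1\text{ if }m\notin\Z .
\]
The \emph{locus condition at $\al$} says that $u-u_\al$ is quasi-invariant at $\al$. If it holds at all $\al\in A$, then $\cA$ is a \emph{locus configuration}. We denote by $Q_\cA$ the ring of exponential polynomials which are quasi-invariant at all $\al\in A$.
\end{definition}

For $a_\al\in\N$ and $b_\al=\theta_\al=0$ these are the conditions of \cite[Section 6]{F}. In general they are the trigonometric counterpart of the conditions of \cite{BC}.

A \emph{height} is a real-linear function $h:\C^n\to\R$. If it does not vanish at any vector of $A$, it defines a \emph{positive subsystem} $A_+=\{\al\in A\cup(-A):h(\al)>0\}$ and a monoid $\Gamma_+=2\Z_{\ge0}A_+$. A vector $\al\in A_+$ is an \emph{edge vector} if it is not a non-negative combination of the other vectors of $A_+$. In this case there is $\xi_0\in\C^n$ such that $(\cdot,\xi_0)$ is real on $V$, zero on $\al$ and positive on $A_+\setminus\al$. We write $h_0=\re(\cdot,\xi_0)$. Replacing $\al$ by $-\al$ gives the \emph{adjacent} positive subsystem $A_+'$. Any two positive subsystems are joined by a chain of adjacent ones. Along a chain from $A_+$ to $-A_+$ every vector changes its sign, so every vector is an edge vector of some positive subsystem.

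Let $T^\tau$ be the shift $k\mapsto k+\tau$, $\tau\in\C^n$. For a height $h$ let $\cD_h$ be the algebra of formal sums $B=\sum B_\tau(k)T^\tau$ with meromorphic coefficients which have, for every $N$, only finitely many terms with $h(\tau)>-N$. If two sums lie in several of these algebras, their product is the same in all of them. A sum lying in both $\cD_h$ and $\cD_{-h}$ is finite.

The sum $B$ is determined by the series $Be^{(k,x)}=\sum B_\tau(k)e^{(k+\tau,x)}$. We identify a series $f=\sum f_\tau e^{(\tau,x)}$ with constant coefficients with $\sum f_\tau T^\tau$. If the $B_\tau$ are polynomials of bounded degree, we write $\widetilde B=\sum e^{(\tau,x)}B_\tau(\p_x)$. For $Y\in\cD_h$ we then have
\[
f(x)\,Ye^{(k,x)}=(Yf)e^{(k,x)},\qquad \widetilde B\bigl(Ye^{(k,x)}\bigr)=(YB)e^{(k,x)} .
\]

Let $w\in\cD_h$ have terms of negative height only. There is a unique element $G(w)=1+(\text{terms of negative height})$ of $\cD_h$ such that
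\[
G(w)\,(k^2-w)=k^2\,G(w),\qquad k^2=(k,k).
\]
Indeed, the equation is a recursion for the coefficients, and its solution is
\begin{equation}\label{path}
G(w)_\tau=\sum_{r\ge1}\ \sum_{\tau_1+\dots+\tau_r=\tau}\ \prod_{i=1}^r
\frac{w_{\tau_i}(k+\sigma_{i-1})}{(k+\sigma_i)^2-k^2},\qquad \sigma_i=\tau_1+\dots+\tau_i,
\end{equation}
for $\tau\neq0$. This sum is finite, and it does not refer to $h$.

Given $A_+$, we expand $u$ by means of
\begin{equation}\label{uexp}
u_\al=4(\al,\al)\sum_{j\ge1}j\bigl(a_\al(a_\al+1)+(-1)^jb_\al(b_\al+1)\bigr)e^{-2jt_\al},\qquad\al\in A_+ .
\end{equation}
We put $G=G(u)$ and $\Phi=Ge^{(k,x)}$. This is the \emph{Harish-Chandra series}, and $L\Phi=k^2\Phi$. The shifts of $G$ lie in $-\Gamma_+$, and for $\tau\ne0$ the coefficient $G_\tau$ is a rational function of degree at most $-1$. To normalize $\Phi$, let
\[
c_{a,b}(\ka)=\frac{2^a\,\Gamma(\frac\ka2)\Gamma(\frac{\ka+1}2)}{\Gamma(\frac{\ka-a-b}2)\Gamma(\frac{\ka-a+b+1}2)},\qquad
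\ka_\al=\frac{(k,\al)}{(\al,\al)},\qquad c_\al=c_{a_\al,b_\al}(\ka_\al),\qquad c=\prod_{\al\in A_+}c_\al .
\]
Note that $c_{a,0}(\ka)=\Gamma(\ka)/\Gamma(\ka-a)$. We put
\[
K=cG,\qquad\Psi=Ke^{(k,x)},\qquad K_\al=c_\al G(u_\al).
\]
The coefficients of $K_\al^{\pm1}$ depend only on $\ka_\al$.

\begin{definition}
A \emph{dual operator} is a finite sum $D=\sum D_\tau(k)T^\tau$ such that $D\Psi=f(x)\Psi$ for a series $f\in\cD_h$ with constant coefficients. Equivalently, $D=KfK^{-1}$.
\end{definition}

Another normalization of $\Phi$ by a function of $k$ would only conjugate $D$. By \eqref{path} the poles of $\Phi$, that is, of its coefficients, lie on the hyperplanes
\[
\Pi_\nu=\{k:2(k,\nu)=(\nu,\nu)\},\qquad \nu\in\Gamma_+\setminus0 .
\]
We write $\res_\nu$ for multiplication by $2(k,\nu)-(\nu,\nu)$ followed by restriction to $\Pi_\nu$.

\begin{lemma}\label{residue}
Let $\nu\in\Gamma_+$ be non-isotropic. Then $\Phi$ has at most a simple pole along $\Pi_\nu$, and
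\begin{equation}\label{res}
\res_\nu\Phi=\rho_\nu(k)\,\Phi(k-\nu,x),\qquad\rho_\nu=\res_\nu G_{-\nu}.
\end{equation}
\end{lemma}

\begin{proof}
As $(\nu,\nu)\neq0$, the equality $\Pi_{\nu'}=\Pi_{\pm\nu}$ implies $\nu'=\pm\nu$. The $\sigma_i$ in \eqref{path} are distinct, so the pole is at most simple. The series $\Phi(k-\nu,x)$ is regular along $\Pi_\nu$, because $\Pi_\nu-\nu=\Pi_{-\nu}$ and $-\nu\notin\Gamma_+$. The difference of the two sides of \eqref{res} is annihilated by $L-k^2$. If it is non-zero, its exponent $k+\tau$ of maximal height satisfies $(k+\tau)^2=k^2$ on $\Pi_\nu$, so $\tau=0$ or $\tau=-\nu$. But both of these coefficients of the difference vanish.
\end{proof}

\section{The case of rank one}\label{secone}

Let $\ell_{a,b}=\p_t^2-a(a+1)\sinh^{-2}t+b(b+1)\cosh^{-2}t$. In the variable $\cosh^{-2}t$ the equation $\ell_{a,b}\,y=\ka^2y$ is hypergeometric. Its solution of the form $c_{a,b}(\ka)e^{\ka t}(1+O(e^{-2t}))$ is
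\[
\chi^+_{a,b}(\ka,t)=c_{a,b}(\ka)\,\frac{(2\cosh t)^\ka}{\tanh^{a}t}\,
{}_2F_1\Bigl(\frac{-a-b-\ka}2,\frac{1-a+b-\ka}2;1-\ka;\frac1{\cosh^2t}\Bigr).
\]
We regard it as a series in $e^{-2t}$, convergent for $\re t>0$, and we put $\chi^-(\ka,t)=\chi^+(-\ka,-t)$. Both $\ell_{a,b}$ and $c_{a,b}$ are invariant under $b\mapsto-1-b$, hence so is $\chi^\pm_{a,b}$. The relation of Gauss
\[
{}_2F_1(p,q;r;z)={}_2F_1(p,q-1;r-1;z)+\frac{p(r-q)}{r(r-1)}\,z\,{}_2F_1(p+1,q;r+1;z)
\]
and the identities
\[
\frac{c_{a,b}(\ka)}{c_{a,b-1}(\ka+1)}=\frac{\ka-a-b}{\ka},\qquad
\frac{c_{a,b}(\ka)}{c_{a,b-1}(\ka-1)}=\frac{\ka-1}{\ka-a+b-1}
\]
give
\begin{equation}\label{contig}
2\cosh t\;\chi^\pm_{a,b}(\ka)=\Bigl(1-\frac{a+b}\ka\Bigr)\chi^\pm_{a,b-1}(\ka+1)+\Bigl(1+\frac{a+b}\ka\Bigr)\chi^\pm_{a,b-1}(\ka-1)
\end{equation}
for the upper sign. The lower sign follows by the substitution $(\ka,t)\mapsto(-\ka,-t)$.

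In type (I) these functions are elementary. With $v=a\coth t+b\tanh t$ one has
\[
(\p_t-v)(\p_t+v)=\ell_{a,b}-(a+b)^2,\qquad(\p_t+v)(\p_t-v)=\ell_{a-1,b-1}-(a+b)^2,
\]
and also $c_{a,b}=(\ka-a-b)c_{a-1,b-1}$. Put $X=X_a\cdots X_1$, where $X_j=\p_t-j\coth t-\max(0,j-a+b)\tanh t$. It follows that
\[
c_{a,b}(\ka)=\prod_{s\in S}(\ka-s),\qquad S=\{1,2,\dots,a-b\}\cup\{a-b+2,a-b+4,\dots,a+b\},
\]
and that
\begin{equation}\label{darboux}
\chi^+\text{ and }(-1)^a\chi^-\text{ are the expansions of }Xe^{\ka t}\text{ at }t=+\infty\text{ and }t=-\infty .
\end{equation}
Moreover,
\begin{equation}\label{glue}
\chi^+(s,t)=\chi^+(-s,t)\ne0\qquad\text{for }s\in S .
\end{equation}
Indeed, $c_{a,b}(s)=0$, so both sides are solutions with leading exponent $-s$, and they are proportional. The leading term of $Xe^{\ka t}$ at $t=0$ is $(-1)^a(2a-1)!!\,t^{-a}$ for every $\ka$, so they are equal.

\begin{lemma}\label{rankone}
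Let $g(t)$ be an exponential polynomial. If $g$ is quasi-invariant, then there is a finite relation
\begin{equation}\label{pieri}
g(t)\chi^\pm(\ka,t)=\sum_{j\in\C}d_j(\ka)\chi^\pm(\ka+j,t)
\end{equation}
with the same meromorphic coefficients for both signs. Conversely, if $\chi^+$ satisfies a finite relation of this form, then $g$ is quasi-invariant.
\end{lemma}

\begin{proof}
Let $t_0\in\frac{\pi i}2\Z$ have multiplicity $m$, and let $z=t-t_0$. The potential is even in $z$, and the local exponents are $-m$ and $m+1$. For integer $m$ let $\mathcal O_m$ be the ring of holomorphic germs without the terms $z,z^3,\dots,z^{2m-1}$. In this case the exponents differ by an odd number, so the Frobenius method gives a basis of solutions $z^{-m}(1+\cdots)$, $z^{m+1}(1+\cdots)$ with even series in the brackets. Hence all eigenfunctions of $\ell_{a,b}$ lie in $z^{-m}\mathcal O_m$.

a) Let $g$ be quasi-invariant, and let the type be (II) or (III). Then $g$ is even and $2\pi i$-periodic, so it is a polynomial in $\cosh t$. At $t=\pi i/2$ the function $\cosh t$ is an odd local coordinate. Therefore $g$ is a polynomial in $\cosh^2t$ in type (III), and in $\cosh^2t$ and $\cosh^{2b+1}t$ in type (II). The functions admitting a relation \eqref{pieri} form a ring, so it suffices to treat these generators. For $\cosh^2t$ we apply \eqref{contig} twice, passing from $b$ to $b-1$, which is equivalent to $-b$, and then to $-b-1$, which is equivalent to $b$. For $\cosh^{2b+1}t$ we apply it $2b+1$ times, passing from $b$ to $-b-1$.

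b) Let $g$ be quasi-invariant, and let the type be (I). The shift $t\mapsto t+\pi i$ preserves quasi-invariance. Passing to its eigencomponents, we may assume that the exponents of $g$ lie in one coset $j_0+2\Z$. By triangularity there are expansions \eqref{pieri} with coefficients $d_j^\pm$, $j\in j_0+2\Z$, in which $\re j$ is bounded above for the upper sign and below for the lower sign. It suffices to show that $d_j^+=d_j^-$.

For $j'\ne j$ the product $\chi^\pm(\ka+j')\chi^\pm(-\ka-j)$ is proportional to the derivative of a Wronskian, so its constant term is zero. For $j'=j$ the constant term is $c_{a,b}(\ka+j)c_{a,b}(-\ka-j)$. By \eqref{darboux}, the numbers $d_j^\pm(\ka)\,c_{a,b}(\ka+j)c_{a,b}(-\ka-j)$ are therefore the constant terms at $t=\pm\infty$ of
\[
g(t)\cdot Xe^{\ka t}\cdot Xe^{-(\ka+j)t},
\]
which is a rational function of $e^{2t}$. Their difference is proportional to the sum of the residues of this function in a period strip. Near each pole the function lies in $z^{-2m}\mathcal O_m$, so all the residues vanish.

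c) Suppose that $\chi^+$ satisfies a finite relation, and let $\ka$ be generic. If $m$ is an integer, then $g\chi^+(\pm\ka)\in z^{-m}\mathcal O_m$. The functions $\chi^+(\pm\ka)$ form a basis of solutions, so one of $z^m\chi^+(\pm\ka)$ is a unit of $\mathcal O_m$. Hence $g\in\mathcal O_m$.

If $m\notin\Z$, let $J$ be the continuation $y(z)\mapsto y(e^{\pi i}z)$. It acts on each eigenspace of $\ell_{a,b}$ with eigenvalues $e^{-\pi im}$ and $-e^{\pi im}$. Thus $J^2+2i\sin(\pi m)J-1$ annihilates both $\chi^+$ and $g\chi^+$. Subtracting $g$ times the first equation from the second gives $\sin(\pi m)(g(t_0-z)-g(t_0+z))J\chi^+=0$. So $g$ is even in $z$.
\end{proof}

\section{Bispectral duality}\label{secdual}

Let $\al$ be an edge vector of $A_+$. Objects related to the adjacent subsystem $A_+'$ will carry a prime. An \emph{$\al$-string} of a series is the sum of its terms with exponents in one coset of $\C\al$. The height $h_0$ is constant on each string. The function $u-u_\al$ has the same expansion for $A_+$ and $A_+'$. This expansion lies in $\cD_{h_0}$ and has $h_0<0$ on all terms, so its strings are finite.

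\begin{lemma}\label{strings}
Let $F$ be an exponential polynomial or the function $u-u_\al$. Then $F$ is quasi-invariant at $\al$ if and only if all $\al$-strings of $K_\al FK_\al^{-1}$ are finite. In this case $K_\al FK_\al^{-1}=K_{-\al}FK_{-\al}^{-1}$.
\end{lemma}

\begin{proof}
The strings of $F$ have the form $e^{(\mu,x)}g_\mu(t_\al)$, where the vectors $\mu\in\al^\perp$ are distinct and the $g_\mu$ are exponential polynomials. We claim that $F$ is quasi-invariant at $\al$ exactly when all $g_\mu$ are quasi-invariant. On a hyperplane $t_\al=t_0$ the derivative $\p_\al^{2s-1}F$ is proportional to $\sum g_\mu^{(2s-1)}(t_0)e^{(\mu,x)}$, and these exponentials are linearly independent on the hyperplane. This proves the claim for finite $F$. For $F=u-u_\al$ the series converges at $x+r\xi_0$ for large $r$, and this shift preserves the hyperplane. If some coefficients are non-zero, the limit $r\to+\infty$ isolates the finitely many of them with maximal $h_0(\mu)$, and the same argument applies.

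Conjugation by $K_{\pm\al}$ acts on each string separately, and
\[
K_{\pm\al}e^{(k,x)}=e^{(k,x)-\ka_\al t_\al}\chi^\pm(\ka_\al,t_\al).
\]
So a relation \eqref{pieri} for $g_\mu$ means that the corresponding string of $K_{\pm\al}FK_{\pm\al}^{-1}$ equals $\sum_jd_j(\ka_\al)e^{j\theta_\al}T^{\mu+j\al}$. It remains to apply Lemma~\ref{rankone}.
\end{proof}

\begin{proposition}\label{wall}
Put $\hat u=K_\al(u-u_\al)K_\al^{-1}$, $U=G(\hat u)$ and $c^\circ=c/c_\al$. Then
\begin{equation}\label{fac}
K=c^\circ\,UK_\al .
\end{equation}
If the locus condition holds at $\al$, then also
\begin{equation}\label{fac2}
K'=c^\circ\,UK_{-\al},
\end{equation}
and every exponential polynomial $f$ has the following properties:

\emph{a)} if $f$ is quasi-invariant at $\al$, then $KfK^{-1}=K'f(K')^{-1}$;

\emph{b)} if $KfK^{-1}$ is finite, then $f$ is quasi-invariant at $\al$.
\end{proposition}

\begin{proof}
We have $UK_\al(k^2-u)=U(k^2-\hat u)K_\al=k^2UK_\al$. By uniqueness $c_\al^{-1}UK_\al=G$, which is \eqref{fac}.

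Under the locus condition Lemma~\ref{strings} shows that $\hat u$ lies in $\cD_{h_0}$ and is the same formal sum for $(A_+,\al)$ and $(A_+',-\al)$. By \eqref{path} the same is true of $U$, and hence of $U^{-1}=\sum_{r\ge0}(1-U)^r$. So \eqref{fac2} is \eqref{fac} written for $A_+'$. Now
\[
KfK^{-1}=(c^\circ U)\,K_\al fK_\al^{-1}\,(c^\circ U)^{-1},
\]
and a) follows from Lemma~\ref{strings}. If the left-hand side is finite, then $K_\al fK_\al^{-1}\in\cD_{h_0}$. Its strings are then finite, and b) follows from the same lemma.
\end{proof}

We also need to know that quasi-invariants are plentiful. Let $W$ be the group generated by the orthogonal reflections in the hyperplanes of non-integer multiplicity, and let $W_0$ be its linear part.

\begin{lemma}\label{many}
For a locus configuration the group $W_0$ is finite, and $Q_\cA$ contains $n$ functionally independent elements.
\end{lemma}

\begin{proof}
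The group $W$ preserves $u$. It permutes the functions $u_\al$, because $u_\al$ is the sum of the principal parts of $u$ along its polar hyperplanes orthogonal to $\al$. Choose $\lambda_\al\in\{2\al,4\al\}$ so that $u_\al$ and $z_\al=e^{(\lambda_\al,x)}$ have the same periods. Then $W_0$ permutes the vectors $\pm\lambda_\al$. So it acts through a finite group on the span $E$ of the normals of the generating reflections. Averaging kills each normal, so $E$ has no non-zero invariant vectors. As $E^\perp$ is fixed pointwise, we get $\C^n=E\oplus E^\perp$, and $W_0$ is finite.

The translations in $W$ fix each $z_\al$, so $W$ acts through a finite group on the algebra generated by all $z_\al^{\pm1}$. The invariants of this algebra and the functions $e^{(\eta,x)}$, $\eta\in E^\perp$, are $W$-invariant, and their gradients span $\C^n$ at a generic point. Taking a product over an orbit, we find an invariant $g_0\ne0$ vanishing on all polar hyperplanes of $u$. For large $N$ we have $g_0^Ng\in Q_\cA$ for every $W$-invariant exponential polynomial $g$, including $g=1$. The claim follows.
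\end{proof}

\begin{theorem}\label{dual}
Let $\cA$ be a locus configuration and let $f=\sum f_\lambda e^{(\lambda,x)}\in Q_\cA$. Then $D_f=KfK^{-1}$ is a finite difference operator with rational coefficients, it does not depend on $A_+$, and
\[
L\Psi=k^2\Psi,\qquad D_f\Psi=f(x)\Psi .
\]
The map $f\mapsto D_f$ is an injective ring homomorphism, so the operators $D_f$ commute. The shifts of $D_f$ lie in the convex hull of the exponents of $f$, and each is congruent to one of these exponents modulo $2\Z A$. If $\lambda$ is the only exponent of $f$ of maximal height $h$, and $h$ defines $A_+$, then the coefficient of $T^\lambda$ is
\begin{equation}\label{vertex}
f_\lambda\prod_{\al\in A_+}\frac{c_\al(k)}{c_\al(k+\lambda)} .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{wall}a) the formal sum $KfK^{-1}$ is the same for all positive subsystems. So it lies in both $\cD_h$ and $\cD_{-h}$, and it is finite. For every generic $h$ its shifts have the form $\lambda-\nu$ with $f_\lambda\ne0$ and $\nu\in\Gamma_+$. This gives the statement on the shifts and formula \eqref{vertex}.

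Only rationality remains. The coefficient of $T^\tau$ is a rational function times $c(k)/c(k+\tau)$, where $\tau$ is a sum of exponents of $f$ and $u$. In type (I) the factor $c_\al$ is a polynomial. In the other types, part a) of the proof of Lemma~\ref{rankone} applies to the strings of $f$ and $u-u_\al$. It shows that $(\tau,\al)/(\al,\al)$ lies in $\Z$ in type (II) and in $2\Z$ in type (III). Here we use that a change of $A_+$ only changes the signs of some exponents of $u$. Finally, $c_{a,b}(\ka+2)/c_{a,b}(\ka)$ is always rational, and $c_{a,b}(\ka+1)/c_{a,b}(\ka)$ is rational for $b\in\Z$.
\end{proof}

\section{Commuting differential operators and the Baker--Akhiezer function}\label{secBA}

In this section $\cA$ is a locus configuration. We let $S_\al$ be the set $S$ of Section~\ref{secone} in type (I), and $S_\al=\N=\{1,2,\dots\}$ otherwise. We put $\delta_\al=\sinh2t_\al$ and $\delta=\prod_{\al\in A}\delta_\al$.

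If $\al$ is an edge vector, a sum of elements of $\Gamma_+$ lies in $\C\al$ only when every summand does. Hence passing to the $\al$-string through the origin is multiplicative on sums with shifts in $-\Gamma_+$, and it takes $G$ to $G(u_\al)$.

\begin{proposition}\label{poles}
The poles of $\Phi$ are simple and lie on the hyperplanes $\Pi_{2s\al}=\{\ka_\al=s\}$, $\al\in A_+$, $s\in S_\al$. If $k$ ranges over a compact set on which $\ka_\al\notin\N$ for all $\al\in A_+$, then $\Phi$ converges uniformly in $k$ as soon as all $\re(\al,x)$, $\al\in A_+$, are large enough.
\end{proposition}

\begin{proof}
Let $G$ have a pole along $\Pi_\nu$, $\nu\in\Gamma_+\setminus0$, and let $\beta$ be an edge vector not collinear with $\nu$. Meromorphic functions of $\ka_\beta$ are regular along $\Pi_\nu$. So \eqref{fac} and \eqref{fac2} show that $U$, and then $G'$, have a pole along $\Pi_\nu$. Thus $\Pi_\nu=\Pi_{\nu'}$, where $\nu'\in\Gamma_+'$ is a real multiple of $\nu$. The multiple is positive, since $h_0(\nu)>0$ and $h_0(\nu')\ge0$.

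Repeat this along a chain from $A_+$ to $-A_+$. No positive multiple of $\nu$ lies in $-\Gamma_+$, so we reach a subsystem which has an edge vector $\al$ collinear with $\nu$ and whose series has a pole along $\Pi_\nu$. In particular $\nu$ is non-isotropic. By Lemma~\ref{residue} the pole occurs in the coefficient of $T^{-\nu}$, which is a coefficient of $G(u_\al)$. Hence $\nu=2s\al$ with $s\in\N$, and $\al$ belongs to the original $A_+$. In type (I) we have $s\in S_\al$, because $K_\al$ has polynomial coefficients by \eqref{darboux}.

For convergence, choose $\xi$ such that $h=(\cdot,\xi)$ is real on $V$ and at least $1$ on $A_+$. Then $|\nu|\le C_1h(\nu)$ on $\Gamma_+$. Here and below the constants do not depend on $\nu$. Let $\nu\ne0$ and $N=\lceil h(\nu)\rceil$, and consider the ball of radius $N$ with centre $C_2N\xi$. If $C_2$ is large, all denominators in formula \eqref{path} for $G_{-\nu}$ have modulus at least $1$ on this ball. The coefficients in \eqref{uexp} grow linearly, so $|G_{-\nu}|\le C_3^N$ there. By the first part,
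\[
G_{-\nu}(k)\prod_{\al\in A_+}\prod_{s=1}^N\frac{\ka_\al-s}N
\]
is a polynomial of degree at most $N|A|$, and it is bounded by $C_4^N$ on the ball. When a ball is dilated by a factor $r\ge1$, the maximum of a polynomial of degree $d$ grows by a factor of at most $r^d$. So our polynomial is bounded by $C_5^N$ on the given compact set. On that set $|\ka_\al-s|\ge s/C_6$, and $N!\ge(N/e)^N$. Hence $|G_{-\nu}|\le C_7^N$, which gives the convergence.
\end{proof}

Thus the equations of Theorem~\ref{dual} are equations for an analytic function. The next lemma adapts the standard argument of \cite{CV} to series.

\begin{lemma}\label{division}
Let $Y\in\cD_h$ have rational coefficients whose poles are simple and lie on the hyperplanes $\Pi_\nu$, $\nu=2s\al$, $\al\in A_+$, $s\in S_\al$. Suppose that $y=Ye^{(k,x)}$ satisfies $\res_\nu y=\rho_\nu(k)y(k-\nu,x)$ for all these $\nu$. Then $B=G^{-1}Y$ has polynomial coefficients.
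\end{lemma}

\begin{proof}
Let $B_\tau T^\tau$ be a term of $B$ of maximal height. It is also a term of $Y$ of maximal height. The series $y(k-\nu,x)$ does not contain $e^{(k+\tau,x)}$, so $B_\tau$ has no poles. By Lemma~\ref{residue} and Proposition~\ref{poles}, the series $y-e^{(\tau,x)}B_\tau(\p_x)\Phi$ satisfies the hypotheses again, and it corresponds to $B-B_\tau T^\tau$. Each term of $B$ is reached after finitely many such steps.
\end{proof}

Let $R_\cA$ be the ring of polynomials $p$ such that $p(k+s\al)=p(k-s\al)$ on the hyperplane $(k,\al)=0$, for all $\al\in A$ and $s\in S_\al$. In types (II) and (III) this means that $p$ is invariant under the reflection in $\al^\perp$. Let $\mathcal T$ be the algebra generated by $\delta^{-1}$ and all $e^{\pm2(\al,x)}$.

\begin{theorem}\label{integrals}
For every $p\in R_\cA$ there is a differential operator $L_p$ with coefficients in $\mathcal T$ such that $L_p\Psi=p(k)\Psi$. These operators commute, $L_{k^2}=L$, and the principal symbol of $L_p$ is the highest term of $p$. There are $n$ of them with algebraically independent principal symbols.
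\end{theorem}

\begin{proof}
Lemma~\ref{division} applies to $Y=pG$. So $B=G^{-1}pG$ has polynomial coefficients, and those of $B-p$ have degree less than $\deg p$. We put $L_p=\widetilde B$. The eigenvalue equation, the commutativity and the formula for $L_{k^2}$ are then clear.

Let $p_0$ be the product of the $W_0$-translates of $\prod_\al\prod_{s\in S_\al}(\ka_\al^2-s^2)$, where $\al$ runs over the vectors of type (I). Then $p_0\,\C[k]^{W_0}\subset R_\cA$. As $W_0$ is finite, this gives the last statement.

It remains to sum the coefficients of $L_p$. Let $\sigma=\sum B_\tau(k)e^{(\tau,x)}$, and let $\sigma_j$ be its component of degree $j$ in $k$. In multi-index notation the equation $[L,L_p]=0$ reads
\begin{equation}\label{symbol}
2(k,\p_x)\sigma_j=-\Delta\sigma_{j+1}-\sum_{I\ne0}\frac1{I!}\,\p_k^I\sigma_{j+1+|I|}\;\p_x^Iu .
\end{equation}
We show by descending induction on $j$ that the series $\sigma_j$ for all positive subsystems are expansions of one element of $\mathcal T[k]$. This is trivial for $j\ge\deg p$.

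Let $A_+$ and $A_+'$ be adjacent along $\al$, and consider the formal sum $y=\sigma_j-\sigma_j'$. The two expansions of an element of $\mathcal T$ agree after multiplication by a power of $\delta_\al$. So by \eqref{symbol} and the induction hypothesis, $\delta_\al^N(k,\p_x)y=0$ for some $N$.

Write $k=\ka_\al\al+k^\perp$ with $k^\perp\in\al^\perp$. A string of $y$ which does not pass through the origin has the form $e^{(\mu,x)}\sum_{i=0}^j\ka_\al^i\,y_i(t_\al,k^\perp)$ with $0\ne\mu\in\al^\perp$. Comparing powers of $\ka_\al$ gives
\[
\delta_\al^N\bigl((k^\perp,\mu)\,y_i+\p_\al y_{i-1}\bigr)=0,\qquad y_{-1}=0 .
\]
The linear form $(k^\perp,\mu)$ is non-zero. If $\delta_\al^r$ annihilates a formal sum, then $\delta_\al^{r+1}$ annihilates its derivative. Hence $\delta_\al^{N+i}y_i=0$, and $\delta_\al^{N+j}$ annihilates all these strings at once.

The strings of $B$ and $B'$ through the origin are $B_\pm=K_{\pm\al}^{-1}pK_{\pm\al}$. We claim that $\widetilde B_\pm$ are expansions of one operator with coefficients in $\mathcal T$. In types (II) and (III), $p$ is a polynomial in $k^2$ and $k^\perp$. So $\widetilde B_\pm$ is that polynomial in $\Delta-u_\al$ and the derivatives along $\al^\perp$. In type (I), \eqref{darboux} gives $\widetilde B_\pm X=Xp(\p_x)$, where $X$ acts in the variable $t_\al$. As $X$ is monic, right division by $X$ with remainder is unique and can be carried out over $\mathcal T$. So $\widetilde B_\pm$ are the expansions of the quotient. This proves the claim.

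Thus $y$ is annihilated by a power of $\delta_\al$. For large $N$ the formal sum $\delta^N\sigma_j$ is therefore the same for all positive subsystems. Hence it is finite, and the induction is complete.
\end{proof}

Suppose now that all vectors have type (I) and that $\theta_\al=0$. A \emph{Baker--Akhiezer function} is a function $\psi=P(k,x)e^{(k,x)}$, where $P$ is a polynomial in $k$ with highest term $\prod_{\al\in A}(k,\al)^{a_\al}$, which has the following property. For every $A_+$ and every edge vector $\al$ of $A_+$, the quotient
\[
\psi_\al=\psi\Big/\prod_{\beta\in A_+\setminus\al}\ \prod_{j\in S_\beta}(k+j\beta,\beta)
\]
satisfies
\begin{equation}\label{axiom}
\psi_\al(k+s\al,x)=\psi_\al(k-s\al,x)\qquad\text{at }(k,\al)=0,\quad s\in S_\al .
\end{equation}
When all $b_\al$ vanish this is \cite[Definition 1]{F}.

\begin{theorem}\label{BA}
Every locus configuration with vectors of type \emph{(I)} and $\theta_\al=0$ has a Baker--Akhiezer function $\psi$ whose expansions are constant multiples of the series $\Psi$. For every $f\in Q_\cA$ one has $D_f\psi=f(x)\psi$ and
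\begin{equation}\label{iter}
\bigl(D_f-f(x)\bigr)^M\bigl(q(k)e^{(k,x)}\bigr)=M!\prod_{\al\in A}(\p_\al f)^{a_\al}\;\psi(k,x),
\end{equation}
where $M=\sum_{\al\in A}a_\al$ and $q(k)=\prod_{\al\in A}\prod_{s\in S_\al}(k+s\al,\al)(k-s\al,\al)$.
\end{theorem}

\begin{proof}
For each $A_+$ put
\[
\psi=\varepsilon\prod_{\al\in A_+}\prod_{s\in S_\al}(k-s\al,\al)\;\Phi,\qquad \varepsilon=\prod_{\al\in A_+\setminus A}(-1)^{a_\al}.
\]
This is a constant multiple of $\Psi$. Its coefficients are polynomials by Proposition~\ref{poles}, and it has the required highest term. By \eqref{darboux}, the sum $K_\al\delta_\al^N=(-1)^{a_\al}K_{-\al}\delta_\al^N$ is finite for large $N$. By \eqref{fac} and \eqref{fac2}, the series $\delta^N\psi$ is then the same for all $A_+$, so it is finite. Thus all our series are expansions of one function $\psi$.

Let $\al$ be an edge vector of $A_+$, and let $s\in S_\al$ and $(k,\al)=0$. By Lemma~\ref{residue} both series $(c_\al\Phi)(k\pm s\al,x)$ are multiples of $\Phi(k-s\al,x)$ by functions of $k$. Their parts with exponents in $k+\C\al$ are $\chi^+(\pm s,t_\al)e^{(k,x)}$. These parts are equal and non-zero by \eqref{glue}, so the two series coincide. This is \eqref{axiom} for the subsystem $-A_+$ and its edge vector $-\al$. As $A_+$ is arbitrary, $\psi$ is a Baker--Akhiezer function.

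The polynomial $Y=\varepsilon\prod_{\al\in A_+}\prod_{s\in S_\al}(k+s\al,\al)$ vanishes on the hyperplanes $\ka_\al=-s$, so it satisfies the hypotheses of Lemma~\ref{division}. For $B=G^{-1}Y$ the differential operator $\widetilde B$ has order $M$ and principal symbol $\prod_{\al\in A}(k,\al)^{a_\al}$, and $\widetilde B\psi=q(k)e^{(k,x)}$. Every differential operator $Z$ in $x$ satisfies $(D_f-f(x))Z\psi=[Z,f]\psi$. Applying this $M$ times gives \eqref{iter}.
\end{proof}

\section{Examples}\label{secex}

\subsection{Three kinds of particles}

Take three non-zero complex numbers with sum zero and product $\omega$, and let each of $\ep_1,\dots,\ep_n$ be one of them. Put $\bar e_i=\sqrt{\ep_i}\,e_i$, $\bar x_i=(\bar e_i,x)$ and $\bar k_i=(\bar e_i,k)$. Let $m_{ij}=1$ if $\ep_i\ne\ep_j$. Otherwise let $m_{ij}$ be a root of $m(m+1)=-\omega/\ep_i^3$, chosen positive if it is an integer. In all cases
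\begin{equation}\label{coupling}
m_{ij}(m_{ij}+1)(\ep_i+\ep_j)=-\frac{2\omega}{\ep_i\ep_j}.
\end{equation}
In this subsection $b_\al=\theta_\al=0$. The rational versions of the two configurations below appear in \cite{GR,BC}.

Take first the vectors $\al=\bar e_i-\bar e_j$, $i<j$, with $a_\al=m_{ij}$, and let $f=\sum_i\ep_i^{-1}e^{2\bar x_i}$. If $\ep_i=\ep_j$, then $u$ and $f$ are invariant under the reflections in the hyperplanes $(\al,x)\in\pi i\Z$. If $\ep_i\ne\ep_j$, we need only check that $\p_\al=\ep_i\p_{\bar x_i}-\ep_j\p_{\bar x_j}$ annihilates $f$ and $u-u_\al$ on these hyperplanes. This is clear for $f$, and it follows from \eqref{coupling} for $u-u_\al$. So Theorem~\ref{dual} applies. It allows only the shifts $2\bar e_i$, and \eqref{vertex} gives
\[
D_f=\sum_i\frac1{\ep_i}\prod_{j\ne i}v_{ij}(\bar k_i-\bar k_j)\,T^{2\bar e_i},\qquad
v_{ij}(y)=\frac{y-m_{ij}(\ep_i+\ep_j)}{y+\ep_i-\ep_j}.
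\]
For $(\ep_i)=(-m-1,1,\dots,1,m)$ this is the operator of \cite[Section 5]{F}.

Next take the vectors $\bar e_i\pm\bar e_j$ with multiplicities $m_{ij}$ and the vectors $2\bar e_i$ with multiplicities $l_i\notin\Z_{<0}$, where $\ep_i^2(2l_i+1)^2$ does not depend on $i$. Vectors of multiplicity zero are omitted. For $\ep_i\ne\ep_j$, the vectors $\bar e_i+\bar e_j$, $2\bar e_i$, $2\bar e_j$ contribute a multiple of $\ep_i^2(2l_i+1)^2-\ep_j^2(2l_j+1)^2=0$ to the condition at $\bar e_i-\bar e_j$. The other contributions cancel by \eqref{coupling}, and the remaining conditions follow by symmetry. For $f=2\sum_i\ep_i^{-1}\cosh2\bar x_i$ only the shifts $\pm2\bar e_i$ are allowed, and
\[
D_f=\sum_{i,\pm}\frac1{\ep_i}\Bigl(1\mp\frac{2l_i\ep_i}{\bar k_i}\Bigr)\prod_{j\ne i}v_{ij}(\pm\bar k_i-\bar k_j)\,v_{ij}(\pm\bar k_i+\bar k_j)\,T^{\pm2\bar e_i}.
\]
Let $4\ep_i=2m+1$, $l_i=l$ for $i<n$, and $4\ep_n=2l+1$, $l_n=m$. Then $\frac14D_f$ is the operator of \cite[Section 4]{F}.

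\subsection{Generalized root systems}

Sergeev and Veselov \cite[Section 2]{SV04} attach operators \eqref{cms} to the systems $A(n,m)$, $BC(n,m)$, $AB(1,3)$, $G(1,2)$ and $D(2,1,\lambda)$. By their definition, the roots, the form and the multiplicities are invariant under the reflection in each real root $\al$, and the numbers $2(\al,\beta)/(\al,\al)$ are integers for all roots $\beta$. The imaginary roots have multiplicity $1$, and $\psi_0=\prod\sinh^{-m_\al}(\al,x)$ is an eigenfunction of $L$. We discard the roots which do not contribute to the potential.

\begin{proposition}
All these operators satisfy the locus conditions. Hence they are bispectral and completely integrable.
\end{proposition}

\begin{proof}
For a real root $\al$ the potential is invariant under the reflections in the hyperplanes $(\al,x)\in\pi i\Z$. For imaginary roots the condition was observed in \cite{SV04}, and it can be seen as follows. In a normal coordinate $z$ to a polar hyperplane write $u=2z^{-2}+u_0+u_1z+\cdots$ and $\psi_0=z^{-1}(\phi_0+\phi_1z+\cdots)$ with $\phi_0\ne0$. The coefficient of $z^{-2}$ in the eigenvalue equation gives $\phi_1=0$. The coefficient of $z^0$ then gives $u_1\phi_0=0$. Now apply Theorems~\ref{dual} and~\ref{integrals}.
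\end{proof}

\section{Necessity of the locus conditions}\label{secnec}

In this section $\cA$ is an arbitrary configuration.

\begin{proposition}\label{resonance}
Suppose that the locus condition fails at an edge vector $\al$ of $A_+$. Then there is a line $\mu+\R\al$, not passing through the origin, which contains infinitely many non-isotropic $\nu\in\Gamma_+$ with $\rho_\nu\ne0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{strings} the sum $\hat u$ of Proposition~\ref{wall} has an infinite string. Choose one with maximal $h_0$, and consider formula \eqref{path} for $U_\tau$ with $\tau$ on this string. The terms with $r\ge2$ involve only shifts $\tau_i$ with $h_0(\tau)<h_0(\tau_i)<0$. There are finitely many such shifts, and $r$ is bounded. So for infinitely many $\tau$ on the string
\[
U_\tau=\frac{\hat u_\tau}{(k+\tau)^2-k^2}\ne0 .
\]
Here $\hat u_\tau$ depends only on $\ka_\al$, and $\tau$ is not collinear with $\al$. Hence $U$ has a pole along $\Pi_{-\tau}$. So does $G$, since $U=c_\al GK_\al^{-1}$ by \eqref{fac}. At most two vectors on the line are isotropic, and Lemma~\ref{residue} completes the proof.
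\end{proof}

Note that the vectors $\nu$ in this proposition are pairwise non-collinear. In the next two lemmas $f\in\cD_h$ is the eigenvalue of a dual operator. Then $D=GfG^{-1}$ is a finite sum with rational coefficients, and $D\Phi=f\Phi$. Let $\Sigma$ be the set of its shifts. We call $A$ \emph{irreducible} if it is not a union of two non-empty mutually orthogonal subsets.

\begin{lemma}\label{eigen}
The exponents of $f$ lie in $\Sigma$, so $f$ is an exponential polynomial. If $A$ is irreducible and $\p_\al f\ne0$ for one $\al\in A$, then $\p_\al f\ne0$ for all $\al\in A$.
\end{lemma}

\begin{proof}
By \eqref{path}, for $\tau\ne0$ the coefficient $G_\tau$ equals $u_\tau/(2(k,\tau))$ up to terms of degree at most $-2$. We have $D-f=[G,f]G^{-1}$ and $[G_\tau T^\tau,T^\lambda]=(G_\tau(k)-G_\tau(k+\lambda))T^{\tau+\lambda}$. Up to terms of degree at most $-3$, this gives
\[
D=f-\sum_{\al\in A_+}\frac1{(k,\al)^2}\,w_\al\,\p_\al f,
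\]
where $w_\al$ is the series \eqref{uexp} with the factors $4j$ removed. The functions $(k,\al)^{-2}$ are linearly independent. So the exponents of $f$ and of each product $w_\al\p_\al f$ lie in $\Sigma$.

Let $E$ be the span of the exponents of $f$. The series $w_\al$ is infinite. So if $\p_\al f\ne0$, the product $w_\al\p_\al f$ can be finite only when two exponents of $f$ differ by a non-zero multiple of $\al$, and then $\al\in E$. If $\p_\al f=0$, then $\al\perp E$. The second statement follows.
\end{proof}

\begin{lemma}\label{obstruction}
If the locus condition fails at an edge vector $\al$, then $\p_\al f=0$.
\end{lemma}

\begin{proof}
Take $\nu$ as in Proposition~\ref{resonance} such that no $D_\tau$, $\tau\in\Sigma$, has a zero or a pole along a hyperplane orthogonal to $\nu$. This excludes only finitely many $\nu$. Put $z(k)=2(k,\nu)/(\nu,\nu)$ and $k^*=k-z(k)\nu$. Let $Z$ be the set of all $r$ such that $\Phi$ has a pole along $z=r$. It contains $1$, and $r\nu\in\Gamma_+\setminus0$ for $r\in Z$. So $Z$ consists of positive numbers and has a least element $r_0$. By Lemma~\ref{residue}, for $r\in Z$ the residue of $\Phi$ along $z=r$ is a non-zero multiple of $\Phi(k^*,x)$. We take residues in
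\begin{equation}\label{dualeq}
f(x)\Phi(k,x)=\sum_{\tau\in\Sigma}D_\tau(k)\Phi(k+\tau,x),
\end{equation}
using that series with distinct leading exponents are linearly independent.

Let $\tau_0\in\Sigma$. Along $z=r_0-z(\tau_0)$ the residue of the right-hand side is a combination of the series $\Phi(k^*+\tau^*,x)$ in which the term with $\tau=\tau_0$ is present. So it is non-zero, and $r_0-z(\tau_0)\in Z$. Hence $z(\tau)$ is real and non-positive for all $\tau\in\Sigma$.

Now take the residue along $z=r_0$. On the right only the shifts with $z(\tau)=0$ contribute, and they give multiples of $\Phi(k^*+\tau,x)$. On the left we get a non-zero multiple of
\[
f(x)\Phi(k^*,x)=\sum_{\tau\in\Sigma}D_\tau(k^*)\Phi(k^*+\tau,x).
\]
All terms here are non-zero, and they are regular because $z(k^*+\tau)<0$. Comparing the two sides, we see that $z(\tau)=0$ for all $\tau\in\Sigma$.

Thus $\Sigma$ is orthogonal to two different vectors of the line $\mu+\R\al$, and hence to $\al$. By Lemma~\ref{eigen} so are the exponents of $f$.
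\end{proof}

\begin{theorem}\label{main}
For an irreducible configuration with arbitrary complex parameters the following properties are equivalent.

$1)$ $\cA$ is a locus configuration.

$2)$ For some positive subsystem there is a dual operator whose eigenvalue $f$ satisfies $\p_\al f\ne0$ for at least one $\al\in A$.

$3)$ There are $n$ differential operators which commute with $L$ and with each other, whose coefficients are quotients of exponential polynomials, and whose principal symbols are algebraically independent.

\noindent If these properties hold, the dual operators are exactly the operators $D_f$, $f\in Q_\cA$. If $a_\al\in\N$ and $b_\al=\theta_\al=0$ for all $\al$, the properties are also equivalent to the existence of the Baker--Akhiezer function.
\end{theorem}

\begin{proof}
Property 1) implies 2) by Lemma~\ref{many} and Theorem~\ref{dual}, and it implies 3) by Theorem~\ref{integrals}.

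Assume 2). By Lemma~\ref{eigen}, $f$ is an exponential polynomial and all $\p_\al f$ are non-zero. By Lemma~\ref{obstruction} the locus condition holds at each edge vector $\al$ of $A_+$. By Proposition~\ref{wall}, $f$ is quasi-invariant at $\al$, and the same operator is dual for the adjacent subsystem. Continuing along a chain from $A_+$ to $-A_+$, we obtain 1) and also $f\in Q_\cA$. If 1) is known, this argument needs no condition on $\p_\al f$, and it shows that every dual operator is $D_f$ for some $f\in Q_\cA$.

Assume 3), and suppose that the locus condition fails at $\al$. Choose a generic height $h$ for which $\al$ is an edge vector. Expanding the coefficients, we write each of the $n$ operators as $\widetilde B$ with $B\in\cD_h$. Then $GBG^{-1}$ commutes with $k^2$, so it is a function $p(k)$. From $B=G^{-1}pG$ we see that $p=B_0$ is a polynomial, that its highest term $p^0$ is the principal symbol of $\widetilde B$, and that $\widetilde B\Phi=p\Phi$.

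Let $\nu$ be as in Proposition~\ref{resonance}. Taking residues in the last equation gives $p(k-\nu)=p(k)$ on $\Pi_\nu$. So $p(k+\nu/2)-p(k-\nu/2)$ vanishes on $\nu^\perp$, and so does its homogeneous component $\p_\nu p^0$. The Jacobian of the $n$ principal symbols therefore vanishes on infinitely many hyperplanes $\nu^\perp$. Hence it is zero, contrary to their algebraic independence. This proves 1).

In the last statement, 1) gives the Baker--Akhiezer function by Theorem~\ref{BA}. Conversely, it is proved in \cite[Section 6]{F} that a configuration of non-collinear vectors with positive integer multiplicities which has a Baker--Akhiezer function satisfies the locus conditions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} Berest Yu. \emph{Huygens' principle and the bispectral problem} // CRM Proc. Lecture Notes. 1998. V.~14. P.~11--30.

\bibitem{BC} Berest Yu., Chalykh O. \emph{Deformed Calogero--Moser operators and ideals of rational Cherednik algebras} // arXiv:2002.08691.

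\bibitem{Ch00} Chalykh O. \emph{Bispectrality for the quantum Ruijsenaars model and its integrable deformation} // J. Math. Phys. 2000. V.~41. P.~5139--5167.

\bibitem{Ch08} Chalykh O. \emph{Algebro-geometric Schr\"odinger operators in many dimensions} // Phil. Trans. R. Soc. A. 2008. V.~366. P.~947--971.

\bibitem{CE} Chalykh O., Etingof P. \emph{Orthogonality relations and Cherednik identities for multivariable Baker--Akhiezer functions} // Adv. Math. 2013. V.~238. P.~246--289.

\bibitem{CFV} Chalykh O., Feigin M., Veselov A. \emph{Multidimensional Baker--Akhiezer functions and Huygens' principle} // Commun. Math. Phys. 1999. V.~206. P.~533--566.

\bibitem{CV} Chalykh O., Veselov A. \emph{Commutative rings of partial differential operators and Lie algebras} // Commun. Math. Phys. 1990. V.~126. P.~597--611.

\bibitem{vDE} van Diejen J.F., Emsiz E. \emph{Difference equation for the Heckman--Opdam hypergeometric function and its confluent Whittaker limit} // arXiv:1411.0463.

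\bibitem{DG} Duistermaat J.J., Gr\"unbaum F.A. \emph{Differential equations in the spectral parameter} // Commun. Math. Phys. 1986. V.~103. P.~177--240.

\bibitem{F} Feigin M. \emph{Bispectrality for deformed Calogero--Moser--Sutherland systems} // J. Nonlinear Math. Phys. 2005. V.~12, suppl.~2. P.~95--136; arXiv:math-ph/0503020.

\bibitem{FV} Feigin M., Vrabec M. \emph{Bispectrality of $AG_2$ Calogero--Moser--Sutherland system} // Math. Phys. Anal. Geom. 2022. V.~25. Paper 29.

\bibitem{GR} Gaiotto D., Rap\v c\'ak M. \emph{Miura operators, degenerate fields and the M2--M5 intersection} // arXiv:2012.04118.

\bibitem{HO} Heckman G.J., Opdam E.M. \emph{Root systems and hypergeometric functions I} // Compositio Math. 1987. V.~64. P.~329--352.

\bibitem{MRV} McWhinnie I., Rooke L., Vrabec M. \emph{Baker--Akhiezer function for the deformed root system $BC(l,1)$ and bispectrality} // J. Phys. A. 2024. V.~57. 475204.

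\bibitem{O} Opdam E.M. \emph{Root systems and hypergeometric functions IV} // Compositio Math. 1988. V.~67. P.~191--209.

\bibitem{R} Ruijsenaars S.N.M. \emph{Finite-dimensional soliton systems} // Integrable and Superintegrable Systems. World Scientific, 1990. P.~165--206.

\bibitem{SV04} Sergeev A.N., Veselov A.P. \emph{Deformed quantum Calogero--Moser problems and Lie superalgebras} // Commun. Math. Phys. 2004. V.~245. P.~249--278.

\bibitem{SV09} Sergeev A.N., Veselov A.P. \emph{$BC_\infty$ Calogero--Moser operator and super Jacobi polynomials} // arXiv:0807.3858.

\bibitem{T} Taniguchi K. \emph{On the symmetry of commuting differential operators with singularities along hyperplanes} // arXiv:math-ph/0309011.

\end{thebibliography}
\end{document}
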